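\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic stability of Benjamin--Ono multisolitons]{A short proof of asymptotic stability of Benjamin--Ono multisolitons in $L^2(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Badreddine, Killip, and Vi\c{s}an. Along any spacetime ray, an $L^2(\R)$ solution of the Benjamin--Ono equation tends locally to zero or to a soliton; and multisolitons are asymptotically stable in $L^2(\R)$. The proof reads a commutation relation of G\'erard as a pointwise identity in physical space. This gives strong convergence directly, on windows of any width $o(|t|)$, with no use of the explicit formula or of equicontinuity. The only facts about the equation that we quote are well-posedness, the Lax pair, and the classical multisoliton formula.
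\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

We study real-valued solutions of the Benjamin--Ono equation
\begin{equation}\label{BO}\tag{BO}
\partial_t u = H\partial_x^2 u - 2u\partial_x u ,
\end{equation}
where the Hilbert transform $H$ has symbol $-i\operatorname{sgn}\xi$. The equation is a model for long internal waves in deep water \cite{Benjamin,DA,Ono}. Its solitons are the waves $Q_{\la,c}(x+2\la t)$, where
\begin{equation}\label{soliton}
Q_{\la,c}(x)=\frac{4|\la|}{1+4\la^2(x-c)^2}=-2\Im\frac1{x-c-\frac{i}{2\la}},\qquad \la<0,\quad c\in\R .
\end{equation}
They can be superposed nonlinearly.

\begin{defi}[Multisolitons]\label{D:multi}
Given $\Lambda=\{\la_1<\dots<\la_N\}\subset(-\infty,0)$ and $\vec c\in\R^N$, let $A$ be the matrix with entries $A_{jj}=c_j+\frac{i}{2\la_j}$ and $A_{jk}=\frac{i}{\la_j-\la_k}$ for $j\neq k$. We set
\[
Q_{\Lambda,\vec c}\,(x)=-2\Im\tfrac{d}{dx}\log\det(x-A)\qtq{and} c_j(t)=c_j-2\la_jt .
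\]
\end{defi}

As $(A-A^*)/2i$ is negative definite, $Q_{\Lambda,\vec c}$ belongs to $H^\infty(\R)$. It is classical that $Q_{\Lambda,\vec c(t)}$ solves \eqref{BO}; see \cite{Matsuno79} and \cite[\S3.1]{Matsuno84}. Solutions with rough data are understood in the following sense.

\begin{theorem}[Well-posedness, \cite{IK}; see also \cite{KLV}]\label{T:GWP}
Each real $u_0\in H^\infty(\R)$ gives rise to a unique solution $u\in C(\R;H^\infty)$ of \eqref{BO}. For every $t$, the map $u_0\mapsto u(t)$ preserves the $L^2$ norm and extends continuously to all real $u_0\in L^2(\R)$.
\end{theorem}

Asymptotic stability of multisolitons was first proved by Kenig and Martel \cite{KM}, for perturbations in $H^{1/2}(\R)$. A different route opened with G\'erard's explicit formula \cite{Gerard}, which Chen \cite{Chen} extended to $L^2(\R)$. Gassot, G\'erard, and Miller \cite{GGM} used it to prove soliton resolution for localized data, and Gassot and G\'erard \cite{GG} freed the solitonic part of that argument from decay hypotheses. Badreddine, Killip, and Vi\c{s}an \cite{BKV} then treated general $L^2(\R)$ perturbations. More recently, Pan and Tian \cite{PT} studied the problem in $H^s(\R)$ for $s>-\frac12$, and Frank and Read \cite{FR} built an inverse scattering theory in $L^2(\R)$ from which they deduce a modified soliton resolution. These last two works also describe the radiation, which we do not attempt.

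Our purpose is to give a simple proof of the two main results of \cite{BKV}. Throughout, $R(t)$ is any positive function with $R(t)=o(|t|)$ as $|t|\to\infty$, and
\[
I_\la(t):=\{x\in\R:\ |x+2\la t|\le R(t)\}
\]
is the corresponding window moving with velocity $-2\la$.

\begin{theorem}[Asymptotic stability]\label{T:AS}
For each $\Lambda=\{\la_1<\dots<\la_N\}\subset(-\infty,0)$ there are $\delta,C>0$ with the following property. Let $u(t)$ be the solution of \eqref{BO} with data $u_0\in L^2(\R)$, and suppose that
\[
\eps:=\|u_0-Q_{\Lambda,\vec c}\,\|_{L^2}<\delta\qtq{for some}\vec c\in\R^N .
\]
Then there are $\tilde\Lambda=\{\tilde\la_1<\dots<\tilde\la_N\}\subset(-\infty,0)$ and $\tilde c\in\R^N$ so that, with $\tilde c_j(t)=\tilde c_j-2\tilde\la_jt$,
\begin{equation}\label{AS1}
\lim_{|t|\to\infty}\bigl\|u(t)-Q_{\tilde\Lambda,\tilde c(t)}\bigr\|_{L^2(I_{\tilde\la_j}(t))}=0\qtq{for}1\le j\le N .
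\end{equation}
Moreover,
\begin{equation}\label{AS2}
\max_j\,\bigl(|\tilde\la_j-\la_j|+|\tilde c_j-c_j|\bigr)+\lim_{|t|\to\infty}\bigl\|u(t)-Q_{\tilde\Lambda,\tilde c(t)}\bigr\|_{L^2(\R)}\le C\eps .
\end{equation}
\end{theorem}

The new parameters come from the next theorem, which holds for all data. The position operator $X$ and the Lax operator $L_u$ are defined in Sections~\ref{S:2} and~\ref{S:3}.

\begin{theorem}[Dichotomy]\label{T:D}
Let $u(t)$ be the solution of \eqref{BO} with data $u_0\in L^2(\R)$, and let $\la\in\R$.\\
{\upshape(i)} If $\la$ is not a negative eigenvalue of $L_{u_0}$, then $\|u(t)\|_{L^2(I_\la(t))}\to0$ as $|t|\to\infty$.\\
{\upshape(ii)} If $\la$ is a negative eigenvalue, with normalized eigenfunction $f$, then $f\in\D(X)$ and
\[
\lim_{|t|\to\infty}\bigl\|u(t,x)-Q_{\la,c}(x+2\la t)\bigr\|_{L^2(I_\la(t))}=0,\qtq{where}c=\Re\langle f,Xf\rangle .
\]
\end{theorem}

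Taking $R$ constant gives Theorems~1.4, 1.5, and 6.1 of \cite{BKV}, with the global error bound improved from $\eps^{1/2}$ to $\eps$. There are no positive eigenvalues. Zero can be an eigenvalue (Remark~\ref{R:zero}), and then the limit is zero.

The proof rests on one identity. Write $L=L_{u_0}$, and let $\Pi$ be the projection onto positive frequencies. For each $t$ there is a linear contraction $U(t)$ that carries $\Pi u_0$ to $\Pi u(t)$ and satisfies
\begin{equation}\label{key}
(x+2\la t)\,U(t)h=i\widehat h(0)+U(t)Xh-2t\,U(t)(L-\la)h
\end{equation}
for all $\la\in\R$ and suitable $h$. We use it twice. Dividing by $2t$ shows that $U(t)(L-\la)h$ tends to zero in $L^2(I_\la(t))$. If instead $h$ is an eigenfunction, the last term vanishes, and solving for $U(t)h$ produces the soliton.

Several ingredients are borrowed. The relation $XU(t)=U(t)(X-2tL)$ behind \eqref{key} is the main step in the derivation of the explicit formula in \cite{Gerard}; for $L^2$ data it is \cite[Lemma~4.1]{BKV}. It is a relative of the Galilean vector field for the Schr\"odinger equation and of the nonlinear vector field of Ifrim and Tataru \cite{IT}. The gain of $1/t$ on the range of $L-\la$ and the splitting of $Xf$ along $f$ come from \cite[\S4]{GGM}, and their use for all real $\la$ from \cite{BKV}. An asymptotic velocity formula also appears in \cite[Lemma~14.2]{FR}. The facts on eigenfunctions in Lemma~\ref{L:eigen} are essentially due to \cite{Wu,BKV25,GG}.

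The simplification comes from how these ingredients are used. The arguments of \cite{GGM,GG,BKV} pass through the resolvent of $X-2tL$ and obtain limits at points of the upper half-plane, which must then be upgraded to strong limits. We estimate \eqref{key} on the real line, so neither that resolvent nor equicontinuity of orbits is needed. As only a contraction is required, we need not construct a unitary flow for rough data: any weak limit point of the smooth flows will do. Finally, the spectral data of a multisoliton are read off from Theorem~\ref{T:D}, and the stability of the centers follows from an integration by parts. This replaces the characterization of multisolitons in \cite{Sun} and the weighted resolvent estimates of \cite{BKV}.

Section~\ref{S:2} fixes notation. In Section~\ref{S:3} we commute each operator of the Lax pair with the frequency shift. The first commutator describes the eigenfunctions and the second gives \eqref{key}. Theorem~\ref{T:D} is proved in Section~\ref{S:4}, and Theorem~\ref{T:AS} in Section~\ref{S:5}.

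\section{Notation and preliminaries}\label{S:2}

We write $\|\cdot\|$ for the norm of $L^2(\R)$ and for the operator norm, and we normalize
\[
\widehat h(\xi)=\frac1{2\pi}\int_\R e^{-ix\xi}h(x)\,dx,\qquad
\langle g,h\rangle=\int_\R\overline g\,h\,dx=2\pi\int_\R\overline{\widehat g}\;\widehat h\,d\xi .
\]
Thus $\widehat{gh}=\widehat g*\widehat h$, and $\widehat 1$ is the Dirac mass. The Hardy space $L^2_+$ consists of those $h\in L^2(\R)$ with $\widehat h$ supported in $[0,\infty)$, and $H^k_+=H^k\cap L^2_+$. We write $\Pi$ for the orthogonal projection onto $L^2_+$, and
\[
u_+=\Pi u,\qquad D=-i\partial_x,\qquad T_uh=\Pi(uh).
\]
If $u$ is real, then $u=2\Re u_+$ and $\|u\|^2=2\|u_+\|^2$. By a \emph{test function} we mean an $h$ with $\widehat h\in C_c^\infty((0,\infty))$. Test functions are dense in each $H^k_+$.

The shift $S_s$, $s\ge0$, and the position operator $X$ act on $L^2_+$ by
\[
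\widehat{S_sh}(\xi)=\widehat h(\xi+s)\qtq{and}\widehat{Xh}(\xi)=i\partial_\xi\widehat h(\xi)\qtq{for}\xi>0,
\]
with $\D(X)=\{h\in L^2_+:\widehat h\in H^1((0,\infty))\}$. The shifts form a strongly continuous contraction semigroup on each $H^k_+$, and on $L^2_+$ its generator is $-iX$. That is, $h\in\D(X)$ if and only if $s^{-1}(S_s-1)h$ converges in $L^2$ as $s\searrow0$, and then the limit is $-iXh$.

We write $\widehat h(0)$ for the limit of $\widehat h$ from the right. For $g,h\in\D(X)$, differentiating the jump of $\widehat h$ at the origin and integrating by parts give, respectively,
\begin{gather}
xh=Xh+i\widehat h(0),\label{xX}\\
\langle g,Xh\rangle-\langle Xg,h\rangle=-2\pi i\,\overline{\widehat g(0)}\,\widehat h(0).\label{green}
\end{gather}

\section{The Lax pair operators and the shift}\label{S:3}

\subsection{The Lax operator and its eigenfunctions}

For real $u\in L^2(\R)$, the Lax operator is $L_u=D-T_u$ with domain $H^1_+$. In Fourier variables,
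\begin{equation}\label{Lhat}
\widehat{L_uh}(\xi)=\xi\,\widehat h(\xi)-\int_0^\infty\widehat u(\xi-\eta)\,\widehat h(\eta)\,d\eta,\qquad\xi>0 .
\end{equation}
For $\kappa>0$, the kernel $\widehat u(\xi-\eta)/(\eta+\kappa)$ is square integrable on $(0,\infty)^2$. So $T_u(D+\kappa)^{-1}$ is Hilbert--Schmidt and
\begin{equation}\label{HS}
\|T_u(D+\kappa)^{-1}\|\le(2\pi\kappa)^{-1/2}\|u\| .
\end{equation}
By the theorems of Kato--Rellich and Weyl, $L_u$ is selfadjoint with essential spectrum $[0,\infty)$.

Replacing $\xi$ by $\xi+s$ in \eqref{Lhat} and splitting the integral at $\eta=s$, we find that on $H^1_+$,
\begin{equation}\label{SL}
S_sL_u=(L_u+s)S_s-K_s,\qtq{where}K_sh:=\int_0^s\widehat h(\eta)\,S_{s-\eta}u_+\,d\eta .
\end{equation}
As in \cite{BKV25,GG}, we study eigenfunctions through this commutator.

\begin{lemma}[Eigenfunctions]\label{L:eigen}
Let $u\in L^2(\R)$ be real, and let $L_uf=\la f$ with $\|f\|=1$. If $\la=0$, then $\langle f,u_+\rangle=0$. Otherwise $\la$ is negative and simple, $f\in\D(X)$, and
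\begin{equation}\label{Wu}
\langle u_+,f\rangle=2\pi|\la|\,\widehat f(0),\qquad\widehat f(0)\,\langle f,u_+\rangle=1,\qquad|\langle f,u_+\rangle|^2=2\pi|\la| .
\end{equation}
In this case, let $p=\langle f,Xf\rangle$ and let $d$ be the distance from $\la$ to the rest of the spectrum. Then
\begin{equation}\label{p}
\Im p=\frac1{2\la}\qtq{and}\|(X-p)f\|\le\frac{\|u\|}{d\sqrt{2\pi|\la|}} .
\end{equation}
\end{lemma}

We call $\Re p$ the \emph{center} of the eigenvalue $\la$.

\begin{proof}
For almost every $\xi>0$ we have $(\xi-\la)\widehat f(\xi)=\widehat{uf}(\xi)$. Since $uf\in L^1$, the right side is continuous, with value $\frac1{2\pi}\langle u_+,f\rangle$ at $\xi=0$. If $\la=0$, this value must vanish because $\widehat f\in L^2$.

Now let $\la\ne0$. Then $\widehat f$ is continuous on an interval $[0,\xi_0)$, and $\langle u_+,f\rangle=-2\pi\la\widehat f(0)$. Put $f_s=s^{-1}(S_s-1)f$. By \eqref{SL},
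\begin{equation}\label{fs}
(L_u-\la)f_s=s^{-1}K_sf-S_sf\longrightarrow\widehat f(0)u_+-f\qtq{in $L^2$ as}s\searrow0 .
\end{equation}
The left side is orthogonal to $f$, so $\widehat f(0)\langle f,u_+\rangle=1$. Hence $-2\pi\la|\widehat f(0)|^2=1$, which proves that $\la<0$ and gives \eqref{Wu}. As $f\mapsto\widehat f(0)$ is injective on the eigenspace, $\la$ is simple.

Write $f_s=a_sf+g_s$ with $g_s\perp f$. Negative eigenvalues are isolated, so $L_u-\la$ has an inverse on $f^\perp$, of norm $1/d$. By \eqref{fs}, $g_s$ therefore converges to some $g_0\perp f$. The limit in \eqref{fs} is the part of $\widehat f(0)u_+$ orthogonal to $f$, so $\|g_0\|\le|\widehat f(0)|\,\|u\|/d$. Next choose a test function $h$ with $\langle h,f\rangle\ne0$. Moving the difference quotient onto $\widehat h$ shows that $\langle h,f_s\rangle$ converges, and hence so does $a_s$. Thus $f\in\D(X)$ and $(X-p)f=ig_0$. Finally, \eqref{green} gives $\Im p=-\pi|\widehat f(0)|^2=\frac1{2\la}$.
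\end{proof}

\begin{remark}\label{R:zero}
The case $\la=0$ does occur, although it is excluded in \cite[Proposition~3.1]{BKV}. The possibility of slowly decaying zero modes is raised in \cite[\S3]{FR}. Here is an example, which is not needed below. Let
\[
f=(x+i)^{-2/3}\in H^1_+,\qquad\rho=|f|^2,\qquad u=\Im\frac{f'}{f}+\frac{|D|\rho}{2\rho}.
\]
Splitting $|D|\rho(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\rho(x)-\rho(y)}{(x-y)^2}\,dy$ at $|y-x|=|x|/2$ gives $|D|\rho=O(x^{-2})$. So $u$ is smooth and $O(|x|^{-2/3})$, hence in $L^2$. A direct computation gives $\overline f\,(uf-Df)=\frac12(|D|-D)\rho$, that is,
\[
\overline{uf-Df}=(x+i)^{-1/3}\cdot(x+i)D\rho_+ .
\]
As $x\rho'\in L^2$ and $\rho\in L^1$, the function $D\rho_+$ lies in $\D(X)$ and its Fourier transform vanishes at $0$. By \eqref{xX}, the right side above is in $L^2_+$. Hence $\Pi(uf-Df)=0$, which says that $L_uf=0$. Here $f\notin\D(X)$.
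\end{remark}

\subsection{The Peter operator and its flow}

We use the Lax pair \cite{BK,Nakamura} in the form stated in \cite[\S1.2]{Gerard}: if $u\in C(\R;H^\infty)$ solves \eqref{BO}, then
\begin{equation}\label{Lax}
\tfrac{d}{dt}L_{u(t)}=[B_{u(t)},L_{u(t)}],\qtq{where}B_u=i\bigl(T_{|D|u}-T_u^2\bigr).
\end{equation}
The Peter operator of \cite{Wu,KLV} is $P_u=B_u+iL_u^2=i(D^2-DT_u-T_uD+T_{|D|u})$, with domain $H^2_+$. We will need it only for smooth $u$. Since $\xi+\eta-|\xi-\eta|=2\min(\xi,\eta)$,
\begin{equation}\label{Phat}
\widehat{P_uh}(\xi)=i\xi^2\,\widehat h(\xi)-2i\int_0^\infty\min(\xi,\eta)\,\widehat u(\xi-\eta)\,\widehat h(\eta)\,d\eta,\qquad\xi>0 .
\end{equation}
Replacing $\xi$ by $\xi+s$ and splitting at $\eta=s$ as before, we obtain
\begin{equation}\label{SP}
S_sP_u-P_uS_s=(2isL_u+is^2)S_s-2iK_sD\qtq{on}H^2_+ .
\end{equation}
The last term is negligible: by Cauchy--Schwarz,
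\begin{equation}\label{KD}
\|K_sDh\|\le\|u\|\int_0^s\eta\,|\widehat h(\eta)|\,d\eta\le s^{3/2}\|u\|\,\|h\| .
\end{equation}

\begin{prop}\label{P:U}
Let $u(t)$ be the solution of \eqref{BO} with data $u_0\in L^2(\R)$. For each $t\in\R$ there is a linear operator $U(t)$ on $L^2_+$ such that $\|U(t)\|\le1$, $U(t)\Pi u_0=\Pi u(t)$, and
\begin{equation}\label{gal}
x\,U(t)h=i\widehat h(0)+U(t)(X-2tL_{u_0})h\qtq{for all}h\in H^1_+\cap\D(X).
\end{equation}
\end{prop}

Adding $2\la t\,U(t)h$ to both sides of \eqref{gal} gives \eqref{key}.

\begin{proof}
In Steps 1--3 we assume that $u_0\in H^\infty(\R)$.

\emph{Step 1: The flow.} The operator $B_{u(t)}$ is anti-selfadjoint, bounded on each $H^k_+$, and norm continuous in $t$. So the linear ODE $V'=B_{u(t)}V$, $V(0)=\Id$, defines unitary operators that are invertible on each $H^k_+$. By \eqref{Lax}, $L_{u(t)}V(t)=V(t)L_{u_0}$. Following \cite{Gerard,GGM}, set
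\[
U(t)=V(t)e^{itL_{u_0}^2}.
\]
These operators are unitary. They and their adjoints are strongly continuous on $H^1_+=\D(L_{u_0})$ and on $H^2_+=\D(L_{u_0}^2)$. For $h\in H^2_+$,
\begin{equation}\label{flow}
L_{u(t)}Uh=UL_{u_0}h,\qquad\tfrac d{dt}Uh=P_{u(t)}Uh,\qquad\tfrac d{dt}U^*h=-U^*P_{u(t)}h,
\end{equation}
and the first identity also holds on $H^1_+$.

For $\xi>0$, equation \eqref{BO} reads $\partial_t\widehat u=i\xi^2\widehat u-i\xi\,\widehat u*\widehat u$. Let $m(\eta)=\min(\xi,\eta)$ for $\eta>0$ and $m(\eta)=0$ otherwise. Then $m(\eta)+m(\xi-\eta)=\xi$, so symmetrizing the integral in \eqref{Phat} shows that $\partial_tu_+=P_uu_+$. By \eqref{flow}, $U(t)^*u_+(t)$ is constant, and so $U(t)\Pi u_0=\Pi u(t)$.

\emph{Step 2: Commuting with $X$.} For $h\in H^2_+$, \eqref{flow} and \eqref{SP} give
\[
U(t)^*S_sU(t)h-S_sh=\int_0^tU(\tau)^*\bigl[(2isL_{u(\tau)}+is^2)S_s-2iK_sD\bigr]U(\tau)h\,d\tau ,
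\]
where $K_s$ is formed with $u(\tau)$. By density this holds for all $h\in H^1_+$. Divide by $s$ and let $s\searrow0$. Using \eqref{KD}, dominated convergence, and \eqref{flow}, we get
\[
U(t)^*\,\tfrac{S_s-1}{s}\,U(t)h-\tfrac{S_s-1}{s}\,h\longrightarrow2i\int_0^tU(\tau)^*L_{u(\tau)}U(\tau)h\,d\tau=2itL_{u_0}h
\]
in $L^2$. If also $h\in\D(X)$, it follows that $U(t)h\in\D(X)$ and
\begin{equation}\label{XU}
XU(t)h=U(t)(X-2tL_{u_0})h .
\end{equation}

\emph{Step 3: The zero frequency.} By Cauchy--Schwarz, the integral term in \eqref{Phat} is at most $\xi\|u\|\,\|h\|$ in modulus. Hence Duhamel's formula gives
\[
\bigl|\widehat{U(t)h}(\xi)-e^{it\xi^2}\widehat h(\xi)\bigr|\le\xi\,|t|\,\|u_0\|\,\|h\|\qtq{for a.e.}\xi>0,
\]
first for $h\in H^2_+$ and then, by density, for all $h\in L^2_+$. When $h\in H^1_+\cap\D(X)$, both transforms are continuous on $[0,\infty)$, so $\widehat{U(t)h}(0)=\widehat h(0)$. Together with \eqref{xX} and \eqref{XU}, this proves \eqref{gal}.

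\emph{Step 4: Rough data.} Fix $t$. Choose real $u_{0,n}\in H^\infty(\R)$ converging to $u_0$ in $L^2$, with solutions $u_n$ and unitary operators $U_n(t)$. Along a subsequence, $U_n(t)$ converges in the weak operator topology to a contraction $U(t)$. Consequently, $U_n(t)k_n\rightharpoonup U(t)k$ whenever $k_n\to k$ in $L^2_+$. Now $u_n(t)\to u(t)$ in $L^2$ by Theorem~\ref{T:GWP}, and $L_{u_{0,n}}h\to L_{u_0}h$ in $L^2$ for $h\in H^1_+$ by \eqref{HS}. So the identity $U_n(t)\Pi u_{0,n}=\Pi u_n(t)$ and the identity \eqref{gal} both pass to the limit in the sense of distributions.
\end{proof}

\section{Asymptotic profiles}\label{S:4}

Fix $u_0\in L^2(\R)$ and $\la\in\R$. Let $L=L_{u_0}$, and let $U(t)$ be as in Proposition~\ref{P:U}.

\begin{lemma}[Local decay]\label{L:decay}
If $g\in L^2_+$ is orthogonal to $\Ker(L-\la)$, then
\[
\lim_{|t|\to\infty}\|U(t)g\|_{L^2(I_\la(t))}=0 .
\]
\end{lemma}

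\begin{proof}
For a test function $h$ we have $\widehat h(0)=0$, so \eqref{key} gives
\[
\|U(t)(L-\la)h\|_{L^2(I_\la(t))}\le\frac{\|Xh\|+R(t)\|h\|}{2|t|}\longrightarrow0 .
\]
Since $L$ is selfadjoint and test functions are dense in $H^1_+$, the vectors $(L-\la)h$ are dense in $\Ker(L-\la)^\perp$. The claim follows because $\|U(t)\|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}]
In case (i), Lemma~\ref{L:eigen} shows that $\Pi u_0\perp\Ker(L-\la)$. As $u(t)=2\Re U(t)\Pi u_0$, the claim follows from Lemma~\ref{L:decay}.

In case (ii), let $\varphi=\langle f,\Pi u_0\rangle f$. By Lemma~\ref{L:eigen}, $\varphi\in H^1_+\cap\D(X)$, $\widehat\varphi(0)=1$, and $p=\langle f,Xf\rangle=c+\frac i{2\la}$. Taking $h=\varphi$ in \eqref{key} gives
\[
(x+2\la t-p)\,U(t)\varphi=i+U(t)(X-p)\varphi ,
\]
and therefore
\[
\Pi u(t)-\frac{i}{x+2\la t-p}=U(t)(\Pi u_0-\varphi)+\frac{U(t)(X-p)\varphi}{x+2\la t-p}.
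\]
Both $\Pi u_0-\varphi$ and $(X-p)\varphi$ are orthogonal to $f$, which spans $\Ker(L-\la)$. Also $|x+2\la t-p|\ge\frac1{2|\la|}$. By Lemma~\ref{L:decay}, the right side tends to zero in $L^2(I_\la(t))$. Taking twice the real part and recalling \eqref{soliton} completes the proof.
\end{proof}

\section{Asymptotic stability}\label{S:5}

We first use Theorem~\ref{T:D} to recover the known spectral data of a multisoliton (compare \cite{Sun}) from its known long-time behavior \cite{Matsuno79}.

\begin{lemma}[Multisolitons]\label{L:multi}
Let $Q=Q_{\Lambda,\vec c}$. Then
\begin{equation}\label{decouple}
\lim_{|t|\to\infty}\Bigl\|Q_{\Lambda,\vec c(t)}-\sum_{j=1}^NQ_{\la_j,c_j(t)}\Bigr\|=0\qtq{and}\|Q\|^2=4\pi\sum_{j=1}^N|\la_j| .
\end{equation}
The negative eigenvalues of $L_Q$ are exactly $\la_1,\dots,\la_N$, and the center of $\la_j$ is $c_j$.
\end{lemma}

\begin{proof}
Let $A(t)$ be the matrix of Definition~\ref{D:multi} for $\vec c(t)$. Its diagonal entries are $a_j=c_j(t)+\frac i{2\la_j}$, and its other entries do not depend on $t$. By Gershgorin's theorem, for large $|t|$ its eigenvalues can be labeled so that $z_j=a_j+O(1)$. In the expansion of $\det(z_j-A(t))=0$, each permutation other than the identity involves at most $N-2$ diagonal entries. Hence $\prod_k(z_j-a_k)=O(|t|^{N-2})$. As $|z_j-a_k|\gtrsim|t|$ for $k\ne j$, we conclude that $z_j-a_j=O(1/|t|)$. Since $\Im a_j$ is fixed and nonzero,
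\[
Q_{\Lambda,\vec c(t)}-\sum_jQ_{\la_j,c_j(t)}=-2\Im\sum_j\Bigl(\frac1{x-z_j}-\frac1{x-a_j}\Bigr)\longrightarrow0\qtq{in}L^2 .
\]
The solitons separate and $\|Q_{\la,c}\|^2=4\pi|\la|$, so conservation of the $L^2$ norm gives the formula for $\|Q\|^2$.

It also follows that $Q_{\Lambda,\vec c(t)}(x-2\la t)$ converges in $L^2_{\mathrm{loc}}$ to $Q_{\la_j,c_j}$ if $\la=\la_j$, and to zero if $\la\notin\Lambda$. Comparing this with Theorem~\ref{T:D} for $u_0=Q$ identifies the negative eigenvalues and their centers.
\end{proof}

From now on, implicit constants depend only on $\Lambda$.

\begin{prop}[Stability of the spectral data]\label{P:pert}
There is $\delta=\delta(\Lambda)>0$ so that the following holds for real $u\in L^2(\R)$ and $\vec c\in\R^N$ with $\eps:=\|u-Q_{\Lambda,\vec c}\,\|<\delta$. The operator $L_u$ has at least $N$ negative eigenvalues. The lowest $N$ of them, $\tilde\la_1<\dots<\tilde\la_N$, and their centers $\tilde c_j$ satisfy
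\begin{equation}\label{pert}
|\tilde\la_j-\la_j|+|\tilde c_j-c_j|\lesssim\eps\qtq{and}0\le\|u\|^2-4\pi\sum_{j=1}^N|\tilde\la_j|\lesssim\eps^2 .
\end{equation}
\end{prop}

\begin{proof}
Write $Q=Q_{\Lambda,\vec c}$ and take $\delta\le1$. By \eqref{decouple}, $\kappa:=\frac2\pi(\|Q\|+1)^2$ depends only on $\Lambda$. For $v\in\{u,Q\}$ and $\kappa'\ge\kappa$, \eqref{HS} gives $\|T_v(D+\kappa')^{-1}\|\le\frac12$. Thus $L_v+\kappa$ is positive and invertible, with $\|(D+\kappa)(L_v+\kappa)^{-1}\|\le2$. By \eqref{HS} and the resolvent identity,
\begin{equation}\label{res}
\|T_{u-Q}(L_Q+\kappa)^{-1}\|\lesssim\eps\qtq{and}\|(L_u+\kappa)^{-1}-(L_Q+\kappa)^{-1}\|\lesssim\eps .
\end{equation}
Apply the min-max principle to these two resolvents, using Lemma~\ref{L:multi}. For small $\delta$, we find that $L_u$ has eigenvalues $\tilde\la_j=\la_j+O(\eps)$, $1\le j\le N$, and that the rest of its spectrum lies above $-O(\eps)$. In particular, each $\tilde\la_j$ is at distance $\gtrsim1$ from the rest of the spectrum.

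Let $f_j$ and $\tilde f_j$ be the corresponding normalized eigenfunctions of $L_Q$ and $L_u$, with phases chosen so that $\langle\tilde f_j,f_j\rangle\ge0$. By \eqref{res},
\[
\|(L_u-\tilde\la_j)f_j\|\le|\la_j-\tilde\la_j|+\|T_{u-Q}f_j\|\lesssim\eps .
\]
So the part of $f_j$ orthogonal to $\tilde f_j$ has norm $O(\eps)$, and hence $\|\tilde f_j-f_j\|\lesssim\eps$.

To compare the centers, drop the index $j$. Let $p=\langle f,Xf\rangle$, $g=(X-p)f$, and $\gamma=\widehat f(0)$, and define $\tilde p$, $\tilde g$, $\tilde\gamma$ in the same way from $\tilde f$. By \eqref{p}, $\|g\|+\|\tilde g\|\lesssim1$. By the first identity in \eqref{Wu}, $|\gamma|\lesssim1$ and $\tilde\gamma=\gamma+O(\eps)$. Since $g\perp f$ and $\tilde g\perp\tilde f$, identity \eqref{green} for the pair $\tilde f,f$ becomes
\[
(p-\overline{\tilde p}\,)\langle\tilde f,f\rangle=\langle\tilde g,f-\tilde f\rangle-\langle\tilde f-f,g\rangle-2\pi i\,\overline{\tilde\gamma}\,\gamma=-2\pi i|\gamma|^2+O(\eps).
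\]
As $\langle\tilde f,f\rangle$ is real and close to $1$, taking real parts gives $|c_j-\tilde c_j|\lesssim\eps$.

Finally, by the last identity in \eqref{Wu},
\[
\|u\|^2-4\pi\sum_j|\tilde\la_j|=2\Bigl\|u_+-\sum_j\langle\tilde f_j,u_+\rangle\tilde f_j\Bigr\|^2 .
\]
The same formula for $Q$, together with \eqref{decouple}, shows that $Q_+=\sum_j\langle f_j,Q_+\rangle f_j$. Since $u_+-Q_+$ and $\tilde f_j-f_j$ have norm $O(\eps)$, the right side above is $O(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:AS}]
Take $\delta$, $\tilde\la_j$, and $\tilde c_j$ from Proposition~\ref{P:pert} with $u=u_0$. By Theorem~\ref{T:D}(ii),
\begin{equation}\label{each}
\bigl\|u(t)-Q_{\tilde\la_j,\tilde c_j(t)}\bigr\|_{L^2(I_{\tilde\la_j}(t))}\longrightarrow0\qtq{as}|t|\to\infty .
\end{equation}
For $k\ne j$, the distance from $\tilde c_k(t)$ to $I_{\tilde\la_j}(t)$ tends to infinity, so the norm of $Q_{\tilde\la_k,\tilde c_k(t)}$ on this window tends to zero. Thus \eqref{AS1} follows from \eqref{each} and \eqref{decouple}.

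The functions $u(t,\cdot-2\tilde\la_jt)$ are bounded in $L^2$. By \eqref{each} with $R$ constant, they converge weakly to $Q_{\tilde\la_j,\tilde c_j}$. Using \eqref{decouple} again, we get $\langle u(t),Q_{\tilde\Lambda,\tilde c(t)}\rangle\to4\pi\sum_j|\tilde\la_j|=\|Q_{\tilde\Lambda,\tilde c(t)}\|^2$. Hence
\[
\lim_{|t|\to\infty}\bigl\|u(t)-Q_{\tilde\Lambda,\tilde c(t)}\bigr\|^2=\|u_0\|^2-4\pi\sum_{j=1}^N|\tilde\la_j| ,
\]
and \eqref{AS2} follows from \eqref{pert}.
\end{proof}

\end{document}
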